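\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OT}{\Omega_{\mathrm T}}
\newcommand{\OB}{\Omega_{\mathrm B}}
\newcommand{\Oh}{\widehat{\Omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
{\Large A thin periodic layer between two corners:\\[2pt]
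a short proof of the complete asymptotic expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
Delourme, Schmidt and Semin obtained an asymptotic expansion of arbitrary order
for the Poisson equation in a polygon perforated by a periodic row of small
Neumann holes that joins two re-entrant corners. We give a short, self-contained
proof of their error estimate. The theorem of Nazarov on which their argument
rests is replaced by an elementary lemma, which combines Caccioppoli's inequality
with a Fourier series in the angle. The matching requires no computation of
coefficients, and one consistency estimate serves both the far and the near
field. We also obtain the power of the logarithm that they announced without
proof.

\tableofcontents

\section*{Introduction}

This paper concerns the Poisson equation in a polygon from which a periodic row
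of holes has been removed. The holes have size and spacing of order $\delta$ and
carry a Neumann condition, and the row ends at two re-entrant corners. As
$\delta\to0$, the solution develops an oscillating boundary layer along the row
and a singular behavior at its ends. Delourme, Schmidt and Semin
\cite{DSS,DSS2} constructed an expansion in powers of $\delta^{1/3}$ and
$\ln\delta$ and justified it to every order \cite[Theorem~6.1]{DSS}. Our aim is
to prove that theorem by elementary means.

Each of the two effects is classical on its own. Periodic boundary layers are
described by two-scale expansions with exponentially decaying correctors
\cite{SP,APV}. Small perturbations of a corner are described by matched or
compound expansions \cite{Ilin,MNP}, built on Kondrat'ev's theory \cite{Kon}.

Their interaction is harder. For a homogeneous layer, complete expansions are due
to Caloz, Costabel, Dauge and Vial \cite{CCDV} and, for the Helmholtz equation,
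to Baudet \cite{Bau,Bau2}. Periodic boundaries that meet a corner were studied by
Nazarov \cite{Naz1,Naz2,Naz3}, and the Helmholtz version of the present problem
is treated to second order in \cite{SDS}. In the periodic case the main obstacle
is the behavior at infinity of harmonic functions in a sector with a
semi-infinite row of holes, where the variables do not separate. In \cite{DSS} it
is deduced from \cite[Theorem~4.1]{Naz3}, a deep result set in Sobolev spaces
with two weights. We know of no proof of the complete expansion that avoids it.

The proof below differs from that of \cite{DSS} in four ways.
\begin{enumerate}
\item Nazarov's theorem is not used. The holes meet the circle of radius $R$ in
an angle $O(1/R)$, so they act on the angular Fourier coefficients of a solution
as a perturbation of relative size $R^{-1/2}$. This yields the expansion at
infinity one exponent at a time (Lemma~\ref{l:gain}).
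\item The corner expansions of the macroscopic terms converge, so these terms
need no weighted elliptic theory (Proposition~\ref{p:far}).
\item All corner terms are placed in one table, filled alternately by rows and by
columns. No matching coefficient is computed (Proposition~\ref{p:match}).
\item One pointwise estimate (Lemma~\ref{l:cons}) controls the residual of the
near field, the residual of the far field and the far field part of the matching
error.
\end{enumerate}
We use only the Lax--Milgram lemma, the Poincar\'e, trace and extension theorems,
local elliptic regularity and Fourier analysis. One boundary condition printed in
\cite{DSS} has to be corrected for the theorem to hold; see Remark~\ref{r:datum}.

Several ideas are borrowed. The ansatz, the cell problems and the final patching
are those of \cite{DSS}. Matching tables go back to Il'in \cite{Ilin}. The single
index and the explicit description of the corner functions are close to
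\cite{Bau}. Moving a weight across the singular exponents is Kondrat'ev's device.
Comparing with the unperturbed equation in $L^2$, and recovering the gradient by
Caccioppoli's inequality, is familiar from large-scale regularity theory
\cite{AL}, which was developed for sectors in \cite{JRS}. Estimates in $L^1$ for
a perforated interface appear in \cite{Sch}.

\section{Setting of the problem and main result}

\subsection{The perforated domain}

Let $L'>L>0$ and $H_{\mathrm T},H_{\mathrm B}>0$, and put
\[
\OT=(-L',L')\times(0,H_{\mathrm T}),\quad \OB=(-L,L)\times(-H_{\mathrm B},0),\quad
\Gamma=(-L,L)\times\{0\},\quad \Omega=\OT\cup\Gamma\cup\OB .
\]
The corners $x_O^\pm=(\pm L,0)$ have opening $\Theta=3\pi/2$. The reference hole
$\cO$ is a smooth open set whose closure lies in $Q=(0,1)\times(-1,1)$. It need
not be connected, but $Q\setminus\overline\cO$ must be, since otherwise the
problem is ill posed. For small $\delta$ with $2L/\delta$ an integer, $\Omega^\delta$
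is $\Omega$ without the holes $x_O^-+\delta(\overline\cO+j\be)$,
$0\le j<2L/\delta$. Given $f\in L^2(\Omega)$ that vanishes near
$\overline\Gamma$, we study the solution $u^\delta\in H^1(\Omega^\delta)$ of
\begin{equation}\label{e:pb}
-\Delta u^\delta=f\ \text{ in }\Omega^\delta,\qquad
u^\delta=0\ \text{ on }\partial\Omega,\qquad
\partial_nu^\delta=0\ \text{ on the holes}.
\end{equation}

Every $w\in H^1(Q\setminus\overline\cO)$ has an extension $\tilde w\in H^1(Q)$ with
\begin{equation}\label{e:ext}
\|\nabla\tilde w\|_{L^2(Q)}\le C\|\nabla w\|_{L^2(Q\setminus\overline\cO)},\qquad
\|\tilde w\|_{L^2(Q)}\le C\|w\|_{H^1(Q\setminus\overline\cO)} .
\end{equation}
To see this, extend $w$ minus its mean and add the mean back, as in \cite{CSJP}.
Extending cell by cell and using Poincar\'e's inequality in $\Omega$, we get,
uniformly in $\delta$,
\begin{equation}\label{e:poinc}
\|w\|_{H^1(\Omega^\delta)}\le C\|\nabla w\|_{L^2(\Omega^\delta)}
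\quad\text{if } w=0\text{ on }\partial\Omega .
\end{equation}
In particular \eqref{e:pb} is well posed.

At each corner we use polar coordinates $(r,\theta)$ in which the horizontal wall
is $\theta=0$, $\Gamma$ is $\theta=\pi$ and the vertical wall is $\theta=\Theta$.
The fast variable is $X=(x-x_O^\pm)/\delta$, and $R=|X|$. The two choices of $X$
differ by an integer multiple of $\be$. Let $K^\pm$ be the sector
$0<\theta<\Theta$, and let $\Oh^\pm$ be $K^\pm$ without the holes
$\overline\cO+j\be$, where $j\le-1$ for $K^+$ and $j\ge0$ for $K^-$. The two
corners are treated alike, and we usually drop the sign.

\subsection{Ansatz and equations}\label{s:ansatz}

The indices $\mu,\nu,N$ range over $\M=\{0,\frac13,\frac23,\dots\}$, and terms
with a negative index are zero. Fix a smooth function $\chi:\R\to[0,1]$ equal to
$0$ on $[-1,1]$ and to $1$ outside $(-2,2)$, and let
$\chi_\pm(t)=\chi(t)1_{\pm t>0}$. Along $\Gamma$ and near the corners,
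respectively, $u^\delta$ is sought in the form
\[
\sum_\mu\delta^\mu\big(\chi(x_2/\delta)\,u_\mu(x)+\Pi_\mu(x_1,X)\big),
\qquad\qquad \sum_\nu\delta^\nu U_\nu^\pm(X).
\]
Away from $\overline\Gamma$ the first series reduces to $\sum\delta^\mu u_\mu$.
All terms may depend on $\ln\delta$. The macroscopic terms satisfy
\begin{equation}\label{e:macro}
-\Delta u_0=f,\quad \Delta u_\mu=0\ \ (\mu>0)\quad\text{in }\OT\cup\OB,
\qquad u_\mu=0\ \text{ on }\partial\Omega .
\end{equation}
The correctors are defined on the cell
$\cB=((\R/\Z)\times\R)\setminus\overline\cO$, decay as $|X_2|\to\infty$, and satisfy
\begin{equation}\label{e:bl}
\left\{\begin{aligned}
-\Delta_X\Pi_\mu&=2\partial_{x_1}\partial_{X_1}\Pi_{\mu-1}+\partial_{x_1}^2\Pi_{\mu-2}
+\sum_{p\ge0}\sum_\pm\partial_2^pu_{\mu-p}(x_1,0^\pm)\,[\Delta,\chi_\pm]\frac{X_2^p}{p!}
&&\text{in }\cB,\\
\partial_n\Pi_\mu&=-n_1\,\partial_{x_1}\Pi_{\mu-1}&&\text{on }\partial\cO .
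\end{aligned}\right.
\end{equation}
Here $n=(n_1,n_2)$ points into the hole, and
$[\Delta,\chi_\pm]=2\chi_\pm'(X_2)\partial_{X_2}+\chi_\pm''(X_2)$. The near field
terms satisfy
\begin{equation}\label{e:nf}
\Delta U_\nu=0\ \text{ in }\Oh,\qquad U_\nu=0\ \text{ on }\partial K,\qquad
\partial_nU_\nu=0\ \text{ on the holes}.
\end{equation}

\begin{rem}\label{r:datum}
In the 2015 text \cite{DSS}, the second line of \eqref{e:bl} is printed as
$\partial_n\Pi=0$. The right-hand side above is forced by the chain rule, and the
same authors include it in \cite[Section~1.2]{SDS}. We read their definitions
with this correction. Without it the theorem is false from order $\delta$ on
(Appendix~\ref{a:datum}).
\end{rem}

\subsection{Main result and outline}

We show that these equations and the matching principle determine the terms
uniquely, and that away from $\overline\Gamma$
\[
u^\delta=\sum_{\mu\le N_0}\delta^\mu u_\mu
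+O\big(\delta^{N_0+1/3}|\ln\delta|^{k}\big)\quad\text{in }H^1,
\qquad k=\big\lfloor\tfrac12(N_0+\tfrac13)\big\rfloor .
\]
The precise statement is Theorem~\ref{t:main}. Sections~\ref{s:bl}, \ref{s:far}
and~\ref{s:near} solve the boundary layer, macroscopic and near field problems.
Section~\ref{s:match} matches them and identifies the terms with those of
\cite{DSS}. Section~\ref{s:err} estimates the error. The appendices are needed
only for the value of $k$ and for Remark~\ref{r:datum}.

\section{The boundary layer problems: transmission conditions}\label{s:bl}

We first turn \eqref{e:bl} into conditions on $\Gamma$, and then estimate the
residual of the truncated two-scale series. A function is \emph{piecewise smooth}
if it is smooth up to $\Gamma$ from each side. We write $[v]$ for its jump (top
minus bottom) and $\langle v\rangle$ for its mean value on $\Gamma$.

\subsection{The cell problem}

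Let $\cE$ be the space of smooth functions on $\overline\cB$ that are
$O(e^{-|X_2|})$ together with each of their derivatives. Put
$\sigma=\chi_+(X_2)-\chi_-(X_2)$.

\begin{lema}\label{l:cell}
For $g\in\cE$ and $h\in C^\infty(\partial\cO)$ there is a unique triple
$\mathcal S(g,h)=(W,A,B)\in\cE\times\R^2$ such that
\[
-\Delta W=g+\tfrac12\Delta\big(\sigma\,(A+BX_2)\big)\ \text{ in }\cB,\qquad
\partial_nW=h\ \text{ on }\partial\cO .
\]
Moreover $B=-\int_\cB g-\int_{\partial\cO}h$.
\end{lema}

\begin{proof}
Integration over $\cB$ forces the value of $B$. With this value, the problem
$-\Delta\Phi=g+\frac B2\Delta(\sigma X_2)$, $\partial_n\Phi=h$ has data of total
integral zero. By Lax--Milgram it has a solution with $\nabla\Phi\in L^2(\cB)$,
unique up to a constant, and this solution is smooth. Expand $\Phi$ in a Fourier
series in $X_1$ for $\pm X_2>1$. Since $2\pi>1$, we find constants $c_\pm$ such
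that $\Phi-c_\pm$ and its derivatives are $O(e^{-|X_2|})$ there. Fix the additive
constant by $c_++c_-=0$, and take $A=2c_+$ and $W=\Phi-\frac A2\sigma$.
Conversely, any solution gives such a $\Phi=W+\frac A2\sigma$, whence uniqueness.
\end{proof}

\subsection{Transmission conditions of all orders}

A \emph{trace operator of order $p$} is a map
$v\mapsto\sum_{\pm}\sum_{|\beta|=p}c_{\beta,\pm}\,\partial^\beta v(x_1,0^\pm)$
whose coefficients are constants or functions of $X$.

\begin{prop}\label{p:trans}
There are trace operators $A_p$, $B_p$, $\sW_p$ of order $p$, with coefficients
in $\R$, $\R$ and $\cE$ respectively, that have the following property. For a
piecewise smooth sequence $(v_\mu)$ in place of $(u_\mu)$, the equations
\eqref{e:bl} have solutions $\Pi_\mu(x_1,\cdot)\in\cE$ if and only if, for all $\mu$,
\begin{equation}\label{e:T}
[v_\mu]=\sum_{p\ge1}A_pv_{\mu-p},\qquad
[\partial_2v_\mu]=\sum_{p\ge1}B_{p+1}v_{\mu-p}.
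\end{equation}
In that case
\begin{equation}\label{e:Pi}
\Pi_\mu=\sum_{p\ge0}\sW_pv_{\mu-p},\qquad\text{and}\qquad
\sW_0v=(1-\chi(X_2))\langle v\rangle .
\end{equation}
\end{prop}

\begin{proof}
Define $(\sW_p,A_p,B_p)=\mathcal S(\sg_p,\sh_p)$ recursively, coefficient by
coefficient, where $\sh_p=-n_1\partial_{x_1}\sW_{p-1}$ and
\begin{gather*}
\sg_0v=\langle v\rangle\Delta\chi,\qquad
\sg_1v=\langle\partial_2v\rangle\Delta(\chi X_2),\\
\sg_pv=2\partial_{x_1}\partial_{X_1}\sW_{p-1}v+\partial_{x_1}^2\sW_{p-2}v
+\sum_\pm\partial_2^pv(x_1,0^\pm)[\Delta,\chi_\pm]\frac{X_2^p}{p!}\qquad(p\ge2).
\end{gather*}
Then $\sW_0$ is as stated, and $A_0=B_0=0$. Also $B_1=0$, because
$\int_\cB\Delta(\chi X_2)=\int_{\partial\cO}n_1=0$. If \eqref{e:Pi} holds for the
indices below $\mu$, then \eqref{e:bl} reads
\[
-\Delta_X\Pi_\mu=\sum_p\sg_pv_{\mu-p}
+\tfrac12\Delta_X\big(\sigma\,([v_\mu]+[\partial_2v_{\mu-1}]X_2)\big),\qquad
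\partial_n\Pi_\mu=\sum_p\sh_pv_{\mu-p}.
\]
By Lemma~\ref{l:cell}, this is equivalent to
$(\Pi_\mu,[v_\mu],[\partial_2v_{\mu-1}])=\sum_p(\sW_p,A_p,B_p)v_{\mu-p}$.
\end{proof}

\subsection{Consistency of the two-scale series}

Choose a smooth positive function $d(x_1)$ on $(-L,L)$, equal to $L-|x_1|$ near
the endpoints, such that $\cC=\{|x_1|<L,\ |x_2|\le2d(x_1)\}$ lies in
$\Omega\setminus\operatorname{supp}f$. Put $\psi=1-\chi(x_2/d(x_1))$. For a
sequence $v=(v_\mu)$ that satisfies \eqref{e:T}, with correctors \eqref{e:Pi},
define at the points whose distance to the corners is at least $5\delta$
\begin{equation}\label{e:Z}
Z_N^\delta[v]=\sum_{\mu\le N}\delta^\mu\times
\begin{cases}
\chi(x_2/\delta)\,v_\mu(x)+\psi(x)\,\Pi_\mu(x_1,X)&\text{in }\cC,\\
v_\mu(x)&\text{elsewhere}.
\end{cases}
\end{equation}
Such points of $\cC$ have $d>2\delta$. Hence $\psi=1$ wherever
$\chi(x_2/\delta)\ne1$, and $Z_N^\delta[v]$ is smooth across $\Gamma$ and across
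$\partial\cC$. The same definition makes sense in $\Oh$, with $\delta=1$ and
$d=|X_1|$ on the side of the holes. The next lemma holds in both settings.

\begin{lema}\label{l:cons}
Let the $v_\mu$ be piecewise smooth and harmonic in $\cC\setminus\Gamma$ and
satisfy \eqref{e:T}. Put $Z=Z_N^\delta[v]$ and
$G=\psi\,\be\sum_{N-1<\mu\le N}\delta^\mu\partial_{x_1}\Pi_\mu$. Then
$\partial_nZ=G\cdot n$ on the holes. Suppose that, for some $x_1$ with
$d=d(x_1)>2\delta$,
\[
|\partial^\beta v_\mu(x_1,x_2)|\le M d^{-\mu-|\beta|}
\qquad(|x_2|\le2d,\quad \mu\le N,\quad|\beta|\le N+2).
\]
Then on this vertical segment, with $C$ independent of $v$, $x_1$ and $\delta$,
\[
|Z|+\delta|\nabla Z|\le CM,\qquad
\delta^2|\Delta Z|+\delta^2|\dv G|+\delta|G|\le CM(\delta/d)^N .
\]
\end{lema}

\begin{proof}
On the holes,
$\partial_nZ=\sum_{\mu\le N}(\delta^{\mu-1}\partial_n\Pi_\mu+\delta^\mu n_1\partial_{x_1}\Pi_\mu)$,
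which telescopes to $G\cdot n$ by \eqref{e:bl}. By \eqref{e:Pi},
\[
|\partial_{x_1}^j\partial_X^\gamma\Pi_\mu|\le CMd^{-\mu-j}e^{-|X_2|}\qquad(j,|\gamma|\le2).
\]
This gives the bounds on $Z$, $\nabla Z$, $G$ and $\dv G$. It also bounds the
terms of $\Delta Z$ in which $\psi$ is differentiated, since there
$|X_2|\ge d/\delta$ and $|\nabla^j\psi|\le Cd^{-j}$. The rest of $\Delta Z$ is
$\psi$ times
\[
\sum_{\mu\le N}\delta^\mu\Big([\Delta,\chi(x_2/\delta)]v_\mu+\delta^{-2}\Delta_X\Pi_\mu
+2\delta^{-1}\partial_{x_1}\partial_{X_1}\Pi_\mu+\partial_{x_1}^2\Pi_\mu\Big).
\]
The commutator is supported in $\delta\le|x_2|\le2\delta$. In it, replace $v_\mu$
by its one-sided Taylor polynomial in $x_2$ of degree $\lfloor N-\mu\rfloor$. By
\eqref{e:bl}, the coefficient of $\delta^{\mu-2}$ then vanishes for every
$\mu\le N$. There remain the Taylor remainders, the third terms with $\mu+1>N$
and the fourth terms with $\mu+2>N$. Each is at most
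$CM\delta^{-2}(\delta/d)^{\mu+p}$ for an integer $p$ with $\mu+p>N$.
\end{proof}

Extend $G$ by zero, and set $g=\dv G-\Delta Z$ in $\cC$ and $g=0$ elsewhere. If
the $v_\mu$ also satisfy \eqref{e:macro}, Green's formula gives
\begin{equation}\label{e:weakZ}
\int\nabla Z\cdot\nabla\varphi=\int(f+g)\varphi+G\cdot\nabla\varphi
\end{equation}
for every $\varphi\in H^1$ with bounded support that vanishes on the Dirichlet
boundary and for $r\le5\delta$. In $\Oh$ the term $f$ is absent.

\section{The macroscopic problems and their corner singularities}\label{s:far}

We solve the transmission problem first for homogeneous data in the sector, and
then in $\Omega$ with a prescribed singular part. Put
$\Lambda=\frac23\Z\setminus\{0\}$, and $\phi_\lambda=r^\lambda\sin\lambda\theta$
for $\lambda\in\Lambda$.

\subsection{Homogeneous solutions in the sector}

For $\lambda\in\frac13\Z$, let $\cH_\lambda$ be the space of finite sums
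$r^\lambda\sum_i(\ln r)^ig_i(\theta)$ that are piecewise smooth, harmonic on both
sides of $\theta=\pi$, and zero on $\partial K$. We call $\lambda$ the
\emph{exponent}, and the degree in $t=\ln r$ the \emph{degree}.

Let $D=\lambda+\partial_t$ act on polynomials in $t$, and put
$S_\theta=\int_0^\theta\cos(sD)\,ds$, so that $DS_\theta=\sin\theta D$. For
$v=r^\lambda P(t,\theta)$, Laplace's equation is the finite system of ordinary
differential equations $\partial_\theta^2P+D^2P=0$. Hence the elements of
$\cH_\lambda$ are
\begin{equation}\label{e:H}
v=r^\lambda S_\theta P_{\mathrm T}\quad(\theta<\pi),\qquad
v=r^\lambda S_{\theta-\Theta}P_{\mathrm B}\quad(\theta>\pi),
\end{equation}
with arbitrary polynomials $P_{\mathrm T}$, $P_{\mathrm B}$. On polynomials of
bounded degree, $\cos\theta D$ and $S_\theta$ are bounded uniformly in $\lambda$
and $|\theta|\le\Theta$.

\begin{lema}\label{l:H}
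Let $J_0,J_1$ be polynomials of degree at most $k$. There is $v\in\cH_\lambda$
with $[v]=r^\lambda J_0(\ln r)$ and $[\partial_2v]=r^{\lambda-1}J_1(\ln r)$. Its
degree is at most $k$ if $\lambda\notin\Lambda$, and at most $k+1$ otherwise. The
coefficients of $P_{\mathrm T},P_{\mathrm B}$ are at most $C_k(1+|\lambda|)$ times
the largest coefficient of $J_0,J_1$. The elements of $\cH_\lambda$ without jumps
are the multiples of $\phi_\lambda$ if $\lambda\in\Lambda$, and only $0$ otherwise.
\end{lema}

\begin{proof}
On $\Gamma$ we have $\partial_2=-r^{-1}\partial_\theta$, so the system to solve is
\[
S_\pi P_{\mathrm T}+S_{\pi/2}P_{\mathrm B}=J_0,\qquad
-\cos(\pi D)P_{\mathrm T}+\cos(\pi D/2)P_{\mathrm B}=J_1 .
\]
Its entries commute and its determinant is $S_\Theta$. As $\lambda$ runs through
$\frac13\Z$, the operator $\sin\Theta D$ is one of $\pm\cos\Theta\partial_t$ and
$\pm\sin\Theta\partial_t$. The first two are invertible on polynomials. The last
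two occur for $\lambda\in\frac23\Z$ and have right inverses that raise the degree
by one. Thus $D(\sin\Theta D)^{-1}$ is a right inverse of $S_\Theta$, and it
raises the degree only if $\lambda\in\Lambda$. Cramer's rule gives $v$ and the bound.

If $v$ has no jumps, it is harmonic in $K$. Then
$v=r^\lambda S_\theta P_{\mathrm T}$ for all $\theta$, and
$S_\Theta P_{\mathrm T}=0$. The function $z^{-1}\sin\Theta z$ vanishes exactly on
$\Lambda$, to first order. So $P_{\mathrm T}$ is constant if $\lambda\in\Lambda$,
and zero otherwise.
\end{proof}

A \emph{chain of weight $\nu$} is a sequence $v_\mu\in\cH_{\nu-\mu}$, $\mu\in\M$,
that satisfies \eqref{e:T}. A \emph{finite chain} is such a sequence defined up to
some index. A trace operator of order $p$ with constant coefficients maps
$\cH_\lambda$ into $r^{\lambda-p}\R[\ln r]$ without raising the degree. By
Lemma~\ref{l:H}, therefore, every finite chain can be continued to a chain. Also,
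the first nonzero term of a chain is a multiple of some $\phi_\lambda$, and every
$\phi_\lambda$ with $\lambda\le\nu$ starts a chain of weight $\nu$.

\subsection{Solutions with a prescribed singular part}

Macroscopic terms are sought among the functions that are piecewise smooth near
$\Gamma$, are $H^1$ in $\OT$ and in $\OB$ away from the corners, and vanish on
$\partial\Omega$. Let $v_\lambda\in\cH_\lambda$, with $\lambda\in\frac13\Z$
bounded below. We write $u\sim\sum v_\lambda$ at a corner if
\begin{equation}\label{e:simfar}
r^{-a-1}\Big(u-\sum_{\lambda\le a}v_\lambda\Big)\ \text{ is square integrable
near the corner, for every }a\in\tfrac13\Z .
\end{equation}
This determines the $v_\lambda$. A series $\sum v_\lambda$, or a series
$\sum r^\lambda J_\lambda(\ln r)$ on $\Gamma$, is called \emph{convergent} if its
polynomials have bounded degree $k$ and coefficients $O(C^\lambda)$. For small $r$
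such a series may be differentiated term by term, trace operators preserve
convergence, and
\begin{equation}\label{e:tail}
\Big|\partial^\beta\sum_{\lambda\ge a}v_\lambda\Big|\le C_{a,\beta}\,r^{a-|\beta|}|\ln r|^k .
\end{equation}

\begin{prop}\label{p:far}
Let $j_0,j_1\in C^\infty(\Gamma)$ be given near each corner by convergent series
$\sum r^\lambda J_{0,\lambda}(\ln r)$ and $\sum r^{\lambda-1}J_{1,\lambda}(\ln r)$.
At each corner, prescribe $v_\lambda\in\cH_\lambda$ for $\lambda<0$, almost all
zero, whose jumps are the corresponding terms of these series. Then there is
exactly one $u$ with
\[
-\Delta u=f\ \text{ in }\OT\cup\OB,\qquad [u]=j_0,\qquad[\partial_2u]=j_1,
\]
that has at each corner an expansion $u\sim\sum v_\lambda$ with the prescribed
terms of negative exponent. The expansions are convergent, they sum to $u$ near
the corners, and every $v_\lambda$ has the jumps given by $J_{0,\lambda},J_{1,\lambda}$.
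\end{prop}

\begin{proof}
For $\lambda\ge0$ choose $v_\lambda$ by Lemma~\ref{l:H}. The series
$v^\pm=\sum v_\lambda^\pm$ are convergent. Look for
$u=\zeta^+v^++\zeta^-v^-+w$, where $\zeta^\pm$ is a radial cut-off function with
small support, equal to $1$ near $x_O^\pm$. The problem for $w$ has an $L^2$
right-hand side and smooth jumps, all vanishing near the corners. Lift the jumps
by a piecewise smooth function with compact support and apply Lax--Milgram in
$H_0^1(\Omega)$. The solution is piecewise smooth near $\Gamma$, because
$w(x_1,x_2)\mp w(x_1,-x_2)$ solve a Dirichlet and a Neumann problem with smooth
data. Near a corner $w$ is harmonic and $H^1$. Separation of variables gives the
convergent series $w=\sum_{\lambda\in\Lambda,\,\lambda>0}c_\lambda\phi_\lambda$,
which we add to $\sum v_\lambda$.

The difference $w$ of two solutions is harmonic in $\Omega$, and $r^{-2/3}w$ is
square integrable near the corners by \eqref{e:simfar}. Its angular Fourier
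series therefore contains no $\phi_\lambda$ with $\lambda<0$. So
$w\in H^1_0(\Omega)$, and $w=0$.
\end{proof}

\section{The near field problems and their behavior at infinity}\label{s:near}

This section contains the substitute for Nazarov's theorem. Let $L_a$ be the
space of functions with $(1+R)^{-a-1}w\in L^2(\Oh)$. Roughly speaking, these grow
more slowly than $R^a$: a locally bounded function that is $O(R^\lambda)$ belongs
to $L_a$ if $\lambda<a$, whereas $\chi(R)\phi_\lambda\notin L_\lambda$. We
consider functions $w$ that are $H^1$ on bounded sets, vanish on $\partial K$,
and satisfy
\begin{equation}\label{e:W}
\int_{\Oh}\nabla w\cdot\nabla\varphi=\int_{\Oh}g\varphi+G\cdot\nabla\varphi
\end{equation}
for all $\varphi\in H^1(\Oh)$ with bounded support that vanish on $\partial K$.
Problem \eqref{e:nf} is the case $g=0$, $G=0$.

\subsection{Energy estimates}

\begin{lema}\label{l:energy}
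\begin{enumerate}
\item[(i)] If $g\in L_{-2}$ and $G\in L_{-1}$, then \eqref{e:W} has exactly one
solution in $L_0$.
\item[(ii)] If $w\in L_a$ solves \eqref{e:W} with $g\in L_{a-2}$ and
$G\in L_{a-1}$, then $\nabla w\in L_{a-1}$.
\end{enumerate}
\end{lema}

\begin{proof}
Extend $w$ into the holes by \eqref{e:ext}. Poincar\'e's inequality in $\theta$
gives $\|w/R\|_{L^2(\Oh)}\le C\|\nabla w\|_{L^2(\Oh)}$, so existence in (i)
follows from Lax--Milgram. Next take $\varphi=\eta^2w$ with
$\eta=(1+R)^{-a}(1-\chi(R/T))$. This gives Caccioppoli's inequality
\[
\int\eta^2|\nabla w|^2\le C\int|\nabla\eta|^2w^2+\eta^2|G|^2+\eta^2|gw| .
\]
Since $|\nabla\eta|\le C(1+R)^{-a-1}$, letting $T\to\infty$ proves (ii). If $a=0$
and the data vanish, the right-hand side is at most $C\int_{R>T}R^{-2}w^2$, which
tends to $0$. This proves uniqueness.
\end{proof}

\subsection{Extraction of one term}

\begin{lema}\label{l:gain}
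Let $\lambda\in\frac13\Z$, $a=\lambda+\frac16$ and $b=\lambda-\frac16$. Let
$w\in L_a$ solve \eqref{e:W} with $g\in L_{b-2}$ and $G\in L_{b-1}$. If
$\lambda\notin\Lambda$, then $w\in L_b$. If $\lambda\in\Lambda$, then
$w-c\,\chi(R)\phi_\lambda\in L_b$ for some constant $c$.
\end{lema}

\begin{proof}
\emph{Filling the holes.} By Lemma~\ref{l:energy}(ii), $\nabla w\in L_{a-1}$. Let
$\tilde w$ be the extension \eqref{e:ext}, and put $y=\chi(R)\tilde w$. In the
variables $t=\ln R$ and $\theta$, the functions $e^{-at}y$ and
$e^{-at}R\nabla y$ are square integrable on $\R\times(0,\Theta)$. For
$\varphi\in H^1_0(K)$ with bounded support,
\begin{equation}\label{e:filled}
\int_K\nabla y\cdot\nabla\varphi=\int_Kg_1\varphi+F\cdot\nabla\varphi .
\end{equation}
Here $g_1$ and $F$ vanish for $R<1$ and are square integrable for $R<2$. For
$R>2$, the pair $(g_1,F)$ equals $(g,G)$ in $\Oh$ and $(0,\nabla\tilde w)$ in the
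holes. Write $E_b=e^{bt}L^2(\R)$. We claim that
\[
\rho(t):=\int_0^\Theta\big(R|F|+R^2|g_1|\big)\,d\theta\quad\text{belongs to }E_b .
\]
For the contributions of $g$ and $G$, this follows from the hypothesis. The holes
meet the circle of radius $R$ in an angle $O(1/R)$. By Cauchy--Schwarz, they
contribute at most $Ce^{-t/2}\|R\nabla y\|_{L^2(d\theta)}$ for $R>2$. This
function is in $E_{a-1/2}$, and $a-\frac12<b$, so the claim follows.

\emph{Separating the variables.} For $m\ge1$ put $\lambda_m=2m/3$ and
$y_m(t)=\int_0^\Theta y\sin\lambda_m\theta\,d\theta$. Testing \eqref{e:filled} with
$\eta(t)\sin\lambda_m\theta$, $\eta\in C_c^\infty(\R)$, gives
\[
-y_m''+\lambda_m^2y_m=-p_m'+\lambda_mq_m\ \text{ on }\R,\qquad|p_m|+|q_m|\le C\rho,
\]
with $C$ independent of $m$. On $E_b$, the Fourier--Laplace transform turns
$\partial_t$ into multiplication by $z\in b+i\R$. Since $b\notin\Lambda$,
\[
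\frac{|z|+\lambda_m}{|\lambda_m^2-z^2|}\le\frac1{|\lambda_m-z|}+\frac1{|\lambda_m+z|}\le\frac Cm .
\]
Hence the equation has a solution $y_m^*$ with
$\|y_m^*\|_{E_b}\le Cm^{-1}\|\rho\|_{E_b}$.

The difference $y_m-y_m^*$ is a combination of $e^{\lambda_mt}$ and
$e^{-\lambda_mt}$. It lies in $e^{bt}L^2(-\infty,0)$, because $y_m=0$ for $t<0$,
and it lies in $e^{at}L^2(0,\infty)$. So only an exponent between $b$ and $a$ can
occur, and the only candidate is $\lambda$. Thus the $y_m^*$ are the Fourier
coefficients of $y$ if $\lambda\notin\Lambda$, and of some $y-c\phi_\lambda$ if
$\lambda\in\Lambda$. Since $\sum m^{-2}<\infty$, Parseval's identity concludes.
\end{proof}

\subsection{Solutions with a prescribed growing part}

For a chain $V=(V_\mu)$ of weight $\nu$ in the variable $X$, put
$Z_N[V]=\chi(R/5)Z_N^1[V]$. This function has three properties.
\begin{enumerate}
\item[(a)] It solves \eqref{e:W} with $|g|+|G|\le C(1+R)^{\nu+1-N}$. This follows
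from \eqref{e:weakZ} and Lemma~\ref{l:cons} with $M=Cd^{\nu+1}$.
\item[(b)] Its term of index $\mu$ is $O(R^{\nu-\mu+\varepsilon})$ for every
$\varepsilon>0$, by \eqref{e:Pi}.
\item[(c)] If the first nonzero term of $V$ is $V_\mu=\phi_\lambda$, and $N\ge\mu$,
then $Z_N[V]=\phi_\lambda+O(R^{\lambda-1/3+\varepsilon})$ at infinity. Indeed
$\Pi_\mu=(1-\chi(X_2))\langle\phi_\lambda\rangle$, and
$\phi_\lambda-\langle\phi_\lambda\rangle=O(R^{\lambda-1})$ in
$\cC\cap\{|X_2|\le2\}$. The later terms are covered by (b).
\end{enumerate}
We write $U\sim V$ if
\begin{equation}\label{e:simnear}
U-Z_N[V]\in L_{\nu-N}\quad\text{for every }N\in\M .
\end{equation}

\begin{prop}\label{p:near}
Let $(V_\mu)_{\mu\le\nu}$ be a finite chain of weight $\nu$. There is exactly one
pair $(U,V)$ such that $U$ solves \eqref{e:nf}, $V$ is a chain that continues the
given terms, and $U\sim V$.
\end{prop}

\begin{proof}
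Continue the given terms to any chain $V$. By (a) and Lemma~\ref{l:energy}(i),
there is a solution $U$ of \eqref{e:nf} with $U-Z_{\nu+4}[V]\in L_0$. We keep this
$U$ and correct $V$. Call a chain \emph{$a$-accurate} if $U-Z_N[V]\in L_a$ for all
large $N$. By (b), our first chain is $\frac16$-accurate.

Let $V$ be $(\lambda+\frac16)$-accurate, with $\lambda\le0$. For large $N$,
property (a) allows us to apply Lemma~\ref{l:gain} to $U-Z_N[V]$. If
$\lambda\notin\Lambda$, then $V$ is already $(\lambda-\frac16)$-accurate. If
$\lambda\in\Lambda$, add to $V$ a chain that starts with the term $c\phi_\lambda$
given by the lemma. By (b) and (c), the new chain is
$(\lambda-\frac16)$-accurate. Only terms of exponent at most $\lambda$ have
changed. Since $0\notin\Lambda$, the given terms are untouched.

Do this for $\lambda=0,-\frac13,-\frac23,\dots$. Each term changes finitely many
times, and by (b) the limiting chain is $a$-accurate for every $a$. Using (b) once
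more, we get \eqref{e:simnear}.

For uniqueness, suppose that the given terms vanish. Then \eqref{e:simnear} with
$N=\nu$ gives $U\in L_0$, so $U=0$ by Lemma~\ref{l:energy}(i). If $V$ had a first
nonzero term $V_\mu=c\phi_\lambda$, then \eqref{e:simnear} with $N=\mu$ and (c)
would give $\chi(R)\phi_\lambda\in L_\lambda$, which is false.
\end{proof}

\section{Matching and construction of the terms}\label{s:match}

\subsection{The matching table}

The matching principle says that the expansions of the $u_\mu$ at a corner, and
those of the $U_\nu$ at infinity, are the rows and the columns of one table.

\begin{defi}\label{d:match}
A \emph{matched expansion} consists of functions $u_\mu$, $U_\nu^\pm$ and
$v_{\mu,\nu}^\pm\in\cH_{\nu-\mu}$, for $\mu,\nu\in\M$, with the following
properties at both corners.
\begin{enumerate}
\item[(F)] The $u_\mu$ satisfy \eqref{e:macro} and \eqref{e:T}, and
$u_\mu\sim\sum_\nu v_{\mu,\nu}$.
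\item[(N)] For each $\nu$, the functions
$V_{\mu,\nu}(X)=\delta^{\mu-\nu}v_{\mu,\nu}(x)$ form a chain $V_{\cdot,\nu}$ of
weight $\nu$, the function $U_\nu$ solves \eqref{e:nf}, and $U_\nu\sim V_{\cdot,\nu}$.
\end{enumerate}
\end{defi}

Passing from $v_{\mu,\nu}$ to $V_{\mu,\nu}$ amounts to the substitution
$\ln r=\ln R+\ln\delta$ in \eqref{e:H}. Since $A_p$, $B_p$ and $\sW_p$ have order
$p$, this change of scale preserves chains, and near the corner
\begin{equation}\label{e:scale}
Z_N^\delta[v_{\cdot,\nu}](x)=\delta^\nu Z_N[V_{\cdot,\nu}](X)\qquad(R\ge10).
\end{equation}

\begin{prop}\label{p:match}
For each $\delta$ there is exactly one matched expansion. Its terms are
polynomials in $\ln\delta$ with coefficients independent of $\delta$, and each row
is convergent and sums to $u_\mu$ near the corner. The degree of $u_\mu$ in
$\ln\delta$ is at most $\mu/2$.
\end{prop}

\begin{proof}
Let $s\in\M$, and suppose that $u_\mu$, $U_\nu$ and their rows and columns are
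known for $\mu,\nu<s$.

\emph{Row $s$.} The jumps of $u_s$ are given by \eqref{e:T}. Near a corner they
are convergent series, obtained by applying $A_p$ and $B_{p+1}$ to the earlier
rows. The entries of negative exponent in row $s$ are the $v_{s,\nu}$ with
$\nu<s$. They are known, and they have the right jumps because the earlier columns
are chains. Proposition~\ref{p:far}, with $f$ replaced by $0$ if $s>0$, determines
$u_s$ and the rest of the row. It also shows that every entry of the row satisfies
\eqref{e:T} within its column.

\emph{Column $s$.} The entries $v_{\mu,s}$ with $\mu\le s$ are now known and form
a finite chain. Proposition~\ref{p:near} determines $U_s$ and the rest of the column.

This proves existence and uniqueness. Both steps are linear and independent of
$\delta$, and $\delta$ enters only through the substitution
$\ln r=\ln R+\ln\delta$. We may therefore treat $\ln\delta$ as an indeterminate
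and carry out the steps coefficient by coefficient, with $f$ entering only the
constant coefficient of $u_0$. The bound on the degree is proved in
Appendix~\ref{a:log}.
\end{proof}

\subsection{Identification with the doubly indexed terms}\label{s:ident}

In \cite{DSS}, the terms $u_{n,q}^\delta$ and $U_{n,q,\pm}^\delta$ multiply
$\delta^{2n/3+q}$. They are built to meet three requirements.
\begin{itemize}
\item For fixed $n$, they satisfy the equations of Section~\ref{s:ansatz} in the
index $q$, with the source $f$ only for $n=q=0$.
\item They have expansions at the corners \cite[Section~3.4]{DSS} and at infinity
\cite[Section~4.3]{DSS} in functions $r^{2m/3-p}w_{m,p}(\theta,\ln r)$ and their
correctors. For each $m$, these functions form a chain that starts with $\phi_{2m/3}$.
\item The two resulting formal series agree term by term after the change of
scale. These are the matching conditions of \cite[Section~5.2]{DSS}.
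\end{itemize}
Add up the terms for which $2n/3+q$ has a given value. The equations are
preserved, because they are linear and shift only $q$, by integers. The expansions
hold in the sense of \eqref{e:simfar} and \eqref{e:simnear}. Indeed, the weighted
norms of index $\beta$ in \cite{DSS} dominate our weighted $L^2$ norms with
$a=1-\beta$, and the different cut-off functions used there change $Z_N[V]$ at
infinity only by exponentially small terms. The third requirement says that the
rows and the columns come from one table. So the sums form a matched expansion,
and by uniqueness
\begin{equation}\label{e:ident}
u_\mu=\sum_{2n/3+q=\mu}u_{n,q}^\delta .
\end{equation}
Only the definitions of \cite{DSS} are used here. The functions $w_{m,p}$,
$s_{-m,q}^\pm$ and $S_m^\pm$ from which the terms are assembled there are
themselves supplied by Lemma~\ref{l:H}, Proposition~\ref{p:far} and
Proposition~\ref{p:near}.

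\section{Justification of the expansion}\label{s:err}

\begin{theo}\label{t:main}
Let $N_0\in\M$ and $\alpha>0$, and put
$\Omega_\alpha=\Omega^\delta\setminus\big((-L-\alpha,L+\alpha)\times(-\alpha,\alpha)\big)$.
There are $C$ and $\delta_0>0$ such that, for $\delta<\delta_0$,
\[
\Big\|u^\delta-\sum_{\mu\le N_0}\delta^\mu u_\mu\Big\|_{H^1(\Omega_\alpha)}
\le C\,\delta^{N_0+1/3}\,|\ln\delta|^{k},\qquad
k=\big\lfloor\tfrac12(N_0+\tfrac13)\big\rfloor .
\]
\end{theo}

\begin{rem}
By \eqref{e:ident}, the sum equals
$\sum_{2n/3+q\le N_0}\delta^{2n/3+q}u_{n,q}^\delta$. So this is Theorem~6.1 of
\cite{DSS}, with the value of $k$ announced in Remark~6.2 there.
\end{rem}

In the proof, $A\lesssim B$ means that $A\le CB$ up to a fixed power of $|\ln\delta|$.

\subsection{The global approximation}

Fix $N\in\M$ and put
\[
Z=Z_N^\delta[u],\qquad Y^\pm=\sum_{\nu\le N}\delta^\nu U_\nu^\pm(X),\qquad
\zeta^\pm=1-\chi\big(|x-x_O^\pm|/\sqrt\delta\big),\qquad\zeta=\zeta^++\zeta^-,
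\]
where $u=(u_\mu)$. The function $u_{\rm app}=(1-\zeta)Z+\zeta^+Y^++\zeta^-Y^-$
belongs to $H^1(\Omega^\delta)$ and vanishes on $\partial\Omega$. Let $\varphi$ be
any function with these two properties. By the product rule,
\[
\int\nabla u_{\rm app}\cdot\nabla\varphi
=\int\nabla Z\cdot\nabla((1-\zeta)\varphi)
+\sum_\pm\int\nabla Y^\pm\cdot\nabla(\zeta^\pm\varphi)
+\sum_\pm\int\nabla\zeta^\pm\cdot(\mathcal M^\pm\nabla\varphi-\varphi\nabla\mathcal M^\pm),
\]
where $\mathcal M^\pm=Y^\pm-Z$. The middle sum vanishes by \eqref{e:nf}. Using
\eqref{e:weakZ} and $\zeta f=0$, we obtain
\begin{equation}\label{e:res}
\int\nabla(u_{\rm app}-u^\delta)\cdot\nabla\varphi
=\int g(1-\zeta)\varphi+G\cdot\nabla((1-\zeta)\varphi)
+\sum_\pm\int\nabla\zeta^\pm\cdot(\mathcal M^\pm\nabla\varphi-\varphi\nabla\mathcal M^\pm).
\end{equation}
The first integral on the right is the modeling error, and the sum is the
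matching error.

\subsection{The modeling error}

On the part of $\cC$ where $\zeta\ne1$ we have $d\ge c\sqrt\delta$. There
$|\partial^\beta u_\mu|\lesssim d^{-\mu-|\beta|}$, by \eqref{e:tail} near the
corners and by piecewise smoothness elsewhere. Lemma~\ref{l:cons} with
$M\lesssim1$ gives
\begin{equation}\label{e:mod}
|g|+|G|\lesssim\delta^{N/2-2}\quad\text{where }\zeta\neq1 .
\end{equation}

\subsection{The matching error}

Let $\mathcal A$ be the part of $\Omega^\delta$ where
$\sqrt\delta\le r\le2\sqrt\delta$ at one corner. Put
$u_\mu'=u_\mu-\sum_{\nu\le N}v_{\mu,\nu}$ and $w_\nu=U_\nu-Z_N[V_{\cdot,\nu}]$. By
\eqref{e:scale},
\[
\mathcal M=\sum_{\nu\le N}\delta^\nu w_\nu(X)-Z_N^\delta[u']\quad\text{in }\mathcal A .
\]
The sequence $u'$ satisfies \eqref{e:T}, and \eqref{e:tail} gives
$|\partial^\beta u_\mu'|\lesssim r^{N-\mu-|\beta|}$ for $r$ of order
$\sqrt\delta$. Hence $Z_N^\delta[u']$ and its gradient are
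$\lesssim\delta^{N/2-1}$ in $\mathcal A$. This is immediate outside $\cC$, and in
$\cC$ it follows from Lemma~\ref{l:cons} with $M\lesssim\delta^{N/2}$.

Next, apply \eqref{e:simnear}, property (a) and Lemma~\ref{l:energy}(ii) with
$a=\nu-N+4$ to each coefficient of the polynomial $w_\nu$ in $\ln\delta$. They show
that $w_\nu$ and $\nabla w_\nu$ belong to $L_{\nu-N+3}$. In $\mathcal A$, $R$ is
of order $\delta^{-1/2}$, and passing from $X$ to $x$ does not increase the $H^1$
norm. So $\|w_\nu\|_{H^1(\mathcal A)}\lesssim\delta^{(N-\nu-4)/2}$, and altogether
\begin{equation}\label{e:mat}
\|\mathcal M\|_{H^1(\mathcal A)}\lesssim\delta^{N/2-2}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}

Take $\varphi=u_{\rm app}-u^\delta$ in \eqref{e:res}. Since
$|\nabla\zeta|\le C\delta^{-1/2}$, the estimates \eqref{e:poinc}, \eqref{e:mod}
and \eqref{e:mat} give
\[
\|u^\delta-u_{\rm app}\|_{H^1(\Omega^\delta)}\le C\delta^{N/2-3}.
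\]
Choose $N=2N_0+7$, so that the right-hand side is $C\delta^{N_0+1/2}$. For small
$\delta$ we have $\zeta=0$ on $\Omega_\alpha$, and $|x_2|\ge\alpha$ on
$\cC\cap\Omega_\alpha$. Hence $u_{\rm app}-\sum_{\mu\le N}\delta^\mu u_\mu$
consists there of correctors only, and is exponentially small in
$H^1(\Omega_\alpha)$. Finally, Proposition~\ref{p:match} gives
$\|u_\mu\|_{H^1(\Omega_\alpha)}\le C|\ln\delta|^{\lfloor\mu/2\rfloor}$. So the terms
with $N_0<\mu\le N$ contribute $O(\delta^{N_0+1/3}|\ln\delta|^k)$, and the
triangle inequality finishes the proof.\qed

\appendix
\section{Complement to the matching procedure: the degree in $\ln\delta$}\label{a:log}

\begin{lema}\label{l:deg}
If a chain of weight $\nu$, finite or not, vanishes below the index $\mu_0$, then
its term $v_\mu$ has degree at most $(\mu-\mu_0)/2$. If $\nu-\mu\notin\Lambda$,
the degree is at most $(\mu-\mu_0-1)/2$. A negative bound means that the term
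vanishes.
\end{lema}

\begin{proof}
We use induction on $\mu\ge\mu_0$. The jumps of $v_\mu$ come from the $v_{\mu-p}$
with $p\ge1$, so their degree is at most $(\mu-\mu_0-1)/2$. By Lemma~\ref{l:H},
this settles the case $\nu-\mu\notin\Lambda$. If $\nu-\mu\in\Lambda$, then
$\nu-\mu+1\notin\Lambda$, so the sharper bound applies to $v_{\mu-1}$. The jumps
then have degree at most $(\mu-\mu_0)/2-1$, and Lemma~\ref{l:H} adds at most one.
\end{proof}

Put $\ell=\ln\delta$. Say that a chain with polynomial dependence on $\ell$ has
property (P) if each term $v_\mu$ has degree at most $\mu/2$ in $\ell$. The
coefficient of $\ell^i$ is then a chain that vanishes below the index $2i$. By
Lemma~\ref{l:deg}, $v_\mu$ has total degree at most $\mu/2$ in $(\ln r,\ell)$. The
substitution $\ln r=\ln R+\ell$ preserves total degrees, so the change of scale
preserves (P) in both directions.

Now follow the proof of Proposition~\ref{p:match}. Assume that $u_\mu$ and its
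rows have degree at most $\mu/2$ in $\ell$ for $\mu<s$, and that the columns
$\nu<s$ have property (P). The data for row $s$ have degree at most $s/2$ in
$\ell$. By linearity, so do $u_s$ and its rows. The finite chain
$(v_{\mu,s})_{\mu\le s}$ thus has property (P), and so does
$(V_{\mu,s})_{\mu\le s}$. By linearity again, all the $V_{\mu,s}$ have degree at
most $s/2$ in $\ell$. Hence the whole column $s$ has property (P) in both scales,
which completes the induction.

\section{Complement to the boundary layer problems: the Neumann datum}\label{a:datum}

We justify the last sentence of Remark~\ref{r:datum}. The function $u_0$ is
harmonic across $\Gamma$, and $\sW_1u_0=W^{t}\partial_1u_0+W^{n}\partial_2u_0$
with $(W^{t},A,0)=\mathcal S(0,-n_1)$. Let $\cO$ be nonempty and symmetric about
$X_1=\frac12$. Then $W^n$ has the same symmetry, so $\int_{\partial\cO}n_1W^n=0$.
The formula for $B$ in Lemma~\ref{l:cell} gives
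\[
[\partial_2u_1]=B_2u_0=\Big(|\cO|-\int_{\partial\cO}n_1W^{t}\Big)\partial_1^2u_0
=\Big(|\cO|+\int_\cB|\nabla\Phi|^2\Big)\partial_1^2u_0,\qquad
\Phi=W^{t}+\tfrac A2\sigma .
\]
The last integral is positive, because $\partial_n\Phi=-n_1\not\equiv0$. With the
datum $\partial_n\Pi=0$ one has $W^t=0$, and the same computation gives
$[\partial_2u_{0,1}^\delta]=|\cO|\,\partial_1^2u_0$.

Take $f\ge0$ with $f\ne0$. Then $u_0$ is positive on $\Gamma$ and vanishes at its
ends, so $\partial_1^2u_0\not\equiv0$ on $\Gamma$. The two candidates for the
coefficient of $\delta$ are therefore different. An asymptotic expansion
determines its coefficients, so by Theorem~\ref{t:main} the estimate fails for
$N_0\ge1$ with the uncorrected datum.

\begin{thebibliography}{99}\small
\bibitem{APV} Y.~Achdou, O.~Pironneau and F.~Valentin. Effective boundary
conditions for laminar flows over periodic rough boundaries.
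\emph{J. Comput. Phys.} 147 (1998), 187--218.
\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of
homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.
\bibitem{Bau} C.~Baudet. Asymptotic analysis at any order of Helmholtz's problem
in a corner with a thin layer: an algebraic approach. arXiv:2405.12883.
\bibitem{Bau2} C.~Baudet. \emph{Diffraction of waves by finite thin coatings:
asymptotic expansion and effective models.} PhD thesis, arXiv:2610.13680.
\bibitem{CCDV} G.~Caloz, M.~Costabel, M.~Dauge and G.~Vial. Asymptotic expansion
of the solution of an interface problem in a polygonal domain with thin layer.
\emph{Asymptot. Anal.} 50 (2006), 121--173.
\bibitem{CSJP} D.~Cioranescu and J.~Saint Jean Paulin. Homogenization in open sets
with holes. \emph{J. Math. Anal. Appl.} 71 (1979), 590--607.
\bibitem{DSS} B.~Delourme, K.~Schmidt and A.~Semin. When a thin periodic layer
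meets corners: asymptotic analysis of a singular Poisson problem.
arXiv:1506.06964 (2015).
\bibitem{DSS2} B.~Delourme, K.~Schmidt and A.~Semin. On the homogenization of thin
perforated walls of finite length. \emph{Asymptot. Anal.} 97 (2016), 211--264.
\bibitem{Ilin} A.~M.~Il'in. \emph{Matching of Asymptotic Expansions of Solutions
of Boundary Value Problems.} Amer. Math. Soc., 1992.
\bibitem{JRS} M.~Josien, C.~Raithel and M.~Sch\"affner. Stochastic homogenization
and geometric singularities: a study on corners. arXiv:2201.09938.
\bibitem{Kon} V.~A.~Kondrat'ev. Boundary problems for elliptic equations in
domains with conical or angular points. \emph{Trans. Moscow Math. Soc.} 16 (1967),
227--313.
\bibitem{MNP} V.~Maz'ya, S.~Nazarov and B.~Plamenevskij. \emph{Asymptotic Theory
of Elliptic Boundary Value Problems in Singularly Perturbed Domains.}
Birkh\"auser, 2000.
\bibitem{Naz1} S.~A.~Nazarov. Asymptotics of the solution of a Dirichlet problem
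in an angular domain with a periodically changing boundary.
\emph{Math. Notes} 49 (1991), 502--509.
\bibitem{Naz2} S.~A.~Nazarov. Dirichlet problem in an angular domain with rapidly
oscillating boundary: modeling of the problem and asymptotics of the solution.
\emph{Algebra i Analiz} 19:2 (2007), 183--225.
\bibitem{Naz3} S.~A.~Nazarov. The Neumann problem in angular domains with periodic
and parabolic perturbations of the boundary. \emph{Trans. Moscow Math. Soc.} 69 (2008).
\bibitem{SP} E.~S\'anchez-Palencia. \emph{Non-Homogeneous Media and Vibration
Theory.} Lecture Notes in Physics 127, Springer, 1980.
\bibitem{Sch} B.~Schweizer. Effective Helmholtz problem in a domain with a Neumann
sieve perforation. Preprint 2018-08, TU Dortmund.
\bibitem{SDS} A.~Semin, B.~Delourme and K.~Schmidt. On the homogenization of the
Helmholtz problem with thin perforated walls of finite length.
\emph{ESAIM Math. Model. Numer. Anal.} 52 (2018), 29--67; arXiv:1611.06001.
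\end{thebibliography}
\end{document}
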